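# Noise-Induced Quantum Synchronization in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** White noise acting on one spin can synchronize the two ends of a quantum $XY$ chain. In a uniform chain of $N$ spins this takes a time of order $N^3$, and the amplitude and entanglement produced by exciting one end vanish as $N^{-2}$. We remove both limitations with a static profile of bounded couplings. We prove, without perturbation theory in the noise and for every initial state, that the end magnetizations lock in a time proportional to $N$, the scaling of the Lieb-Robinson bound. At the same time, the transmitted amplitude can be kept arbitrarily close to its largest possible value $1/4$, and the peak concurrence arbitrarily close to $1/2$. For dilute excitations, the synchronized signal appears in single noise realizations. We also show that no chain with bounded couplings beats the linear law, and that no uniform chain beats the cubic one.

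---

Oscillators that interact, or that share an environment, often settle into a common rhythm [1]. Even a random force can bring this about [2]. Quantum systems behave in a related way when dissipation removes all oscillating modes but one, so that distant observables inherit a single frequency and a fixed relative phase [3,4]. Whether this is useful in a large system depends on how long the locking takes and how large the locked signal is.

Schmolke and Lutz found that white noise on a single site synchronizes and entangles the ends of a uniform $XY$ chain [5]. The effect has been observed with superconducting qubits [6], and extended to rings [7], continuous measurements [8] and amplitude damping [9]. For amplitude damping, the surviving modes of inhomogeneous chains have also been characterized [10]. The effect scales poorly, however. The numerically optimized synchronization time of Ref. [5] grows as $N^3$, whereas locality only requires a time of order $N$ [11,12]. The end-to-end concurrence decays as $N^{-2}$, both for white noise (see below) and for damping [9]. Topological edge states give oscillations of size-independent amplitude, with relaxation accelerated by adding dissipation to the bulk [13]. To our knowledge, linear time has not been reached with a single noisy site, with or without a finite amplitude.

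In this paper we construct a chain that achieves linear time, finite amplitude and finite entanglement together. It uses the same noise as Ref. [5], has asymptotically the same oscillation frequency, and needs no divisibility condition on $N$. It is obtained from the uniform chain by weakening bonds only. We first determine its synchronized mode, then bound its synchronization time, and compare both with limits that hold for all coupling profiles. Complete proofs are given in the Supplemental Material.

*Synchronization model.* The chain has the Hamiltonian

$$H_0=\frac J2\sum_{j=1}^{N-1}b_j\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\right)+h\sum_{j=1}^N\sigma^z_j,\qquad 0<b_j\le1. \tag{1}$$

It is perturbed by $\xi(t)\sigma^z_u$, where $\xi$ is centered Gaussian noise with $\langle\xi(t)\xi(t')\rangle=\Gamma\delta(t-t')$. We set $\tau=Jt$, $\gamma=\Gamma/J$ and $\kappa=4\gamma$.

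After a Jordan-Wigner transformation, the magnetizations are $\langle\sigma_j^z\rangle=2Z_{jj}-1$, where $Z_{jk}=\langle c_k^\dagger c_j\rangle$ and $0\le Z\le1$. For any initial state, the noise average of $Z$ obeys the closed equation [5]

$$\dot Z=\mathcal LZ=-i[\Omega,Z]-2\gamma[Y,[Y,Z]]. \tag{2}$$

Here $\Omega=\sum_jb_j(|j\rangle\langle j+1|+\mathrm{h.c.})$ and $Y=|u\rangle\langle u|$. For one excitation, $Z$ is the density matrix itself. Following Ref. [5], the synchronization rate $r$ is the smallest nonzero decay rate among the oscillating modes of Eq. (2), and the synchronization time is $\tau_{\rm s}=5/r$.

An eigenvector of $\Omega$ is called dark if it vanishes at site $u$. Let $Q$ project onto the dark modes and $P=1-Q$ onto the remaining bright modes. At long times $Z(\tau)$ approaches

$$Z^{\rm s}(\tau)=e^{-i\Omega\tau}QZ(0)Qe^{i\Omega\tau}+\mu P,\qquad \mu=\frac{\mathrm{Tr}[PZ(0)]}{\mathrm{Tr}P}. \tag{3}$$

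*Stable synchronization condition.* By Eq. (3), a single frequency survives exactly when there are two dark modes. To compare chains, we use the initial state of Ref. [5], in which only spin 1 is excited. We denote by $A$ the amplitude of the resulting oscillation of $\langle\sigma^z_N\rangle$. Every stably synchronizing chain satisfies

$$A\le 1/4. \tag{4}$$

A. Uniform chain. For $b_j=1$ there are $\gcd(u,N+1)-1$ dark modes [9], so the condition is $\gcd(u,N+1)=3$. Each dark mode has weight $3/[2(N+1)]$ on each end spin. Hence $A=9/(N+1)^2$, and Eq. (4) is saturated only for $N=5$.

B. Tapered chain. Our design combines weak end bonds, known from quantum state transfer [14], with the square-root profile of Glauber-Fock lattices [15]. We apply the noise at $u=3$ and take

$$b_j=\sqrt{1-\frac{j}{2N}},\qquad 3\le j\le N-3. \tag{5}$$

We call sites $4,\dots,N-3$ the wire. Let $E$ be the largest eigenvalue not exceeding 1 of the restriction of $\Omega$ to the wire. Let $\chi$ be its normalized eigenvector, with $\chi_4>0$. For a parameter $0<\varepsilon\le1/2$, the remaining four bonds are

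$$b_1=b_{N-1}=E,\qquad b_2=2\sqrt{\tfrac{\varepsilon}{1-\varepsilon}}\;b_3\chi_4,\qquad b_{N-2}=2\sqrt{\tfrac{\varepsilon}{1-\varepsilon}}\;b_{N-3}|\chi_{N-3}|. \tag{6}$$

One has $E=1-O(1/N)$, while $b_2$ and $b_{N-2}$ are of order $\sqrt{\varepsilon/N}$. The chain thus ends in two weakly attached dimers.

Put $\alpha=\sqrt{1-\varepsilon}/2$ and $s=\operatorname{sgn}\chi_{N-3}$. Substitution shows that

$$\varphi_+=\left(\alpha,\ \alpha,\ 0,\ -\sqrt\varepsilon\,\chi,\ 0,\ s\alpha,\ s\alpha\right)^{\rm T},\qquad \varphi_-(j)=(-1)^{j-1}\varphi_+(j) \tag{7}$$

are normalized dark modes with energies $\pm E$. There are no others, because a dark mode restricts to an eigenvector of the left dimer. This is an instance of the spectral matching of Ref. [10].

The end magnetizations of the state (3) are

$$\langle\sigma^z_1\rangle^{\rm s}-\bar\sigma=(-1)^{N-1}\left(\langle\sigma^z_N\rangle^{\rm s}-\bar\sigma\right)=(1-\varepsilon)\,\mathrm{Re}\!\left[\langle\varphi_+|Z(0)|\varphi_-\rangle e^{-2iE\tau}\right], \tag{8}$$

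with a common offset $\bar\sigma$. The ends are synchronized for odd $N$ and antisynchronized for even $N$. If only spin 1 is initially excited, then

$$A=(1-\varepsilon)^2/4. \tag{9}$$

This is independent of the length, and approaches the limit (4) for small $\varepsilon$.

For one excitation, the concurrence [16] of the end spins equals $2|Z_{1N}|$. For the same initial state and odd $N$, Eq. (3) gives

$$\mathcal C^{\rm s}(\tau)=\left|\frac{(1-\varepsilon)^2}{2}\cos^2E\tau-\frac{1-\varepsilon^2}{2(N-2)}\right|. \tag{10}$$

For even $N$ it gives $\mathcal C^{\rm s}=A|\sin 2E\tau|$. The uniform chain obeys the same formulas with $E=1$ and $1-\varepsilon$ replaced by $6/(N+1)$. Its concurrence is therefore at most $12/(N+1)^2$, which equals $1/3$ at $N=5$. The peak of Eq. (10) instead tends to $(1-\varepsilon)^2/2$ for long chains.

*Synchronization time.* For every noise site giving stable synchronization, and every noise strength,

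$$r\le\frac{2\sqrt2}{N-2}\quad\text{(any couplings)},\qquad\qquad r\le\frac{\text{const}}{N^3}\quad\text{(uniform couplings)}. \tag{11}$$

The constant is absolute. The cubic slowdown found numerically in Ref. [5] therefore cannot be avoided without changing the couplings.

Our main result is that the tapered chain attains the scaling of the first bound.

**Theorem.** *For every $\gamma>0$ there are positive constants $c$, $C$ and $N_0$, depending only on $\gamma$, with the following property. For all $N\ge N_0$, all $0<\varepsilon\le1/2$, all initial states of the chain (5), (6) and all $\tau\ge0$,*

$$\|Z(\tau)-Z^{\rm s}(\tau)\|_2\le e^{\pi/2-c\varepsilon\tau/N}\,\|Z(0)-Z^{\rm s}(0)\|_2, \tag{12}$$

*where $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and*

$$\left|\langle\sigma^z_j\rangle-\langle\sigma^z_j\rangle^{\rm s}\right|\le C\varepsilon^{-1/2}e^{-c\varepsilon\tau/N},\qquad j=1,N. \tag{13}$$

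Equation (12) implies $r\ge c\varepsilon/N$. Together with Eq. (11), this gives

$$\frac{5(N-2)}{2\sqrt2}\le\tau_{\rm s}\le\frac{5N}{c\varepsilon}. \tag{14}$$

The prefactor in Eq. (13) does not depend on $N$. At fixed $\varepsilon$, the end spins therefore reach any given accuracy in linear time, even with a finite density of excitations. For one excitation the initial norm in Eq. (12) is at most 1, so the concurrence (10) is established on the same time scale.

The mechanism has three parts.

1. In a uniform chain, waves at the band edges are slow and barely touch the noisy site. The taper confines them near that site, where they are damped at a rate of order $1/N$.
2. The end dimers leak at a rate of order $\varepsilon/N$. This is fast enough for linear time, yet leaves a weight of only $\varepsilon$ of the dark modes in the wire.
3. Dephasing absorbs excitations and injects them again, which could sustain periodic echoes. The echoes die out because the round-trip time depends on energy.

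A finite amplitude also changes what is seen without averaging. Each noise realization is unitary, and Ref. [5] accordingly attributes synchronization to the averaged state. In the tapered chain, however, an initial state with mean excitation number $N_{\rm e}$ satisfies

$$\mathrm{Var}_\xi\,\langle\sigma_j^z\rangle_\xi\le\frac{36N_{\rm e}}{N-2}+C\varepsilon^{-1/2}e^{-c\varepsilon\tau/N},\qquad j=1,N. \tag{15}$$

For $N_{\rm e}\ll N$, a typical single realization thus follows the signal (8), with a late-time root-mean-square error of at most $6\sqrt{N_{\rm e}/(N-2)}$. In contrast to Ref. [8], no continuous measurement is involved.

*Conclusions.* A single noisy spin can synchronize and entangle the ends of a long chain in a time of order $N$, with a signal that does not decrease with $N$. The linear scaling is optimal, and the amplitude can be made arbitrarily close to optimal. The theorem concerns sufficiently long chains. We have not evaluated its constants, and we do not claim that its dependence on $\varepsilon$ is the best possible. Only static, site-dependent couplings are required, which makes tunable qubit arrays a natural setting for a test.

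---

# Supplemental Material

This supplement (I) expresses the averaged dynamics through a reflection coefficient, (II) describes the modes of the wire, (III) bounds the delay time, (IV) excludes long-lived echoes, (V) derives the decay rate, (VI) treats the end spins and single realizations, and (VII) proves the limits (4) and (11).

In Secs. I–VI, $c$ and $C$ denote positive constants that depend at most on $\gamma$ and may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$, and assume that $N$ exceeds a threshold depending only on $\gamma$. The operator norm is $\|\cdot\|$.

We use the following result of Wei (Theorem 1.3 of Ref. [17]), stated in finite dimension. If $\mathrm{Re}\langle f|B|f\rangle\ge0$ for all $f$, then

$$\|e^{-B\tau}\|\le e^{\pi/2-\Psi\tau}\quad(\tau\ge0),\qquad \Psi=\inf_{\omega\in\mathbb R,\ \|f\|=1}\|(B-i\omega)f\|. \tag{S1}$$

## I. Averaged evolution and reflection coefficient

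This section holds for arbitrary couplings. Equation (2) splits into absorption and reinjection at site $u$, a standard structure for local dephasing (see, e.g., Ref. [18]):

$$\mathcal LZ=\mathcal L_0Z+\kappa Z_{uu}Y,\qquad \mathcal L_0Z=-i(KZ-ZK^\dagger),\qquad K=\Omega-i\kappa Y/2. \tag{S2}$$

Since $P$ commutes with $\Omega$ and $YQ=0$, the four blocks of $Z$ evolve separately. The block $QZQ$ evolves unitarily, and

$$PZ(\tau)Q=e^{-iK\tau}PZ(0)Qe^{i\Omega\tau}. \tag{S3}$$

From now on $K$ is restricted to the bright space, of dimension $n$. Its eigenvalues $z_k$ have $y_k=-\mathrm{Im}\,z_k>0$, because an eigenvector with a real eigenvalue would be dark.

The only undamped mode in the bright block is $P$. Indeed,

$$\mathrm{Re}\,\mathrm{Tr}(X^\dagger\mathcal LX)=-2\gamma\|[Y,X]\|_2^2, \tag{S4}$$

so an undamped mode obeys $[Y,X]=0$ and $[\Omega,X]=\omega X$ with real $\omega$. The $uu$ element of the last relation gives $\omega X_{uu}=0$. It follows that $X\Omega^l|u\rangle=X_{uu}\Omega^l|u\rangle$ for all $l$. The spectrum of $\Omega$ is simple, so the vectors $\Omega^l|u\rangle$ span the bright space, and $X=X_{uu}P$. Together with trace conservation, this proves Eq. (3).

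For real $\lambda$, define $G(\lambda)=(\lambda-K)^{-1}$ and $\psi(\lambda)=G(\lambda)|u\rangle$. The reflection coefficient is

$$S(\lambda)=1-i\kappa\psi_u(\lambda)=\frac{\det(\lambda-K^\dagger)}{\det(\lambda-K)}=e^{i\theta(\lambda)}. \tag{S5}$$

The identity $G-G^\dagger=-i\kappa|\psi\rangle\langle\psi|$ gives the Wigner delay time [19]

$$\theta'(\lambda)=\sum_k\frac{2y_k}{|\lambda-z_k|^2}=\kappa\|\psi(\lambda)\|^2,\qquad\int\theta'\,d\lambda=2\pi n. \tag{S6}$$

Let $T=\sup_\lambda\theta'(\lambda)$, and choose an orthonormal basis in which $K$ is upper triangular. The diagonal entries of $G$ have modulus at most $1/y_k\le T/2$. The strictly upper triangular part of $G$ coincides with that of $G-G^\dagger$, whose Hilbert-Schmidt norm is $\theta'(\lambda)$. Hence $\|G\|\le2T$, and Eq. (S1) with $B=iK$ yields

$$\|e^{-iK\tau}\|\le\min\{1,\,e^{\pi/2-\tau/(2T)}\}. \tag{S7}$$

Since $\mathcal L_0P=-\kappa Y$, we also have

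$$\kappa\int_0^\infty e^{-iK\tau}Ye^{iK^\dagger\tau}d\tau=P. \tag{S8}$$

The same identity holds with the two exponentials interchanged.

In particular, $p(\tau)=\kappa|\langle u|e^{-iK\tau}|u\rangle|^2$ is a probability density. It describes the waiting time between reinjections. We write $\hat f(\omega)=\int_0^\infty e^{i\omega\tau}f(\tau)d\tau$. The transform of $\langle u|e^{-iK\tau}|u\rangle$ is $(1-S)/\kappa$, so Plancherel's theorem gives

$$\hat p(\omega)=\frac1{2\pi\kappa}\int[1-S(\lambda+\omega)]\,[1-S^*(\lambda)]\,d\lambda. \tag{S9}$$

We subtract this from $\hat p(0)=1$. The term $\int[S(\lambda+\omega)-S(\lambda)]d\lambda$ vanishes, because $S'$ is integrable and $S(\pm\infty)=1$. Therefore

$$1-\hat p(\omega)=\frac1{2\pi\kappa}\int\left[1-e^{i\Delta(\lambda)}\right]d\lambda,\qquad\Delta(\lambda)=\theta(\lambda+\omega)-\theta(\lambda). \tag{S10}$$

## II. Modes of the tapered wire

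We now specialize to Eqs. (5) and (6), so that $u=3$ and $n=N-2$. We write $v=N-3$ and $g=\sqrt{\varepsilon/N}$. Consider a nonzero real solution of

$$b_{j-1}x_{j-1}+b_jx_{j+1}=\lambda x_j,\qquad4\le j\le v, \tag{S11}$$

with $|\lambda|\le5/4$. As $2b_j\ge\sqrt2>5/4$, the wave numbers $k_j=\arccos(\lambda/2b_j)$ stay away from $0$ and $\pi$.

We use Prüfer variables [20],

$$w_j=x_j-e^{-ik_j}x_{j+1}=|w_j|e^{i\vartheta_j},\qquad3\le j\le v.$$

They satisfy $|w_j|^2\asymp x_j^2+x_{j+1}^2$ and

$$(x_j,x_{j+1})=\frac{|w_j|}{\sin k_j}\big(\sin(\vartheta_j+k_j),\ \sin\vartheta_j\big). \tag{S12}$$

The real-linear map $w_j\mapsto w_{j-1}$ depends smoothly on $b_{j-1}$, $b_j$ and $\lambda$. For $b_{j-1}=b_j$ it is multiplication by $e^{ik_j}$. Taylor expansion thus gives

$$w_{j-1}=e^{ik_j}w_j\left[1+\frac{\beta_j+\tilde\beta_je^{-2i\vartheta_j}}{N}+O(N^{-2})\right], \tag{S13}$$

where $\beta_j$ and $\tilde\beta_j$ are values of fixed smooth functions at $(j/N,\lambda)$. In particular, $|w_j|\asymp|w_v|$ for all $j$.

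The oscillating term nearly cancels in the accumulated phase. By Eq. (S13),

$$e^{-2i\vartheta_j}=\frac{e^{-2i\vartheta_{j-1}}-e^{-2i\vartheta_j}}{e^{-2ik_j}-1}+O(1/N).$$

The sequence $\tilde\beta_j/(e^{-2ik_j}-1)$ is bounded and has bounded total variation. Summation by parts therefore gives $\sum_j\tilde\beta_je^{-2i\vartheta_j}=O(1)$. Adding the phase increments in Eq. (S13), we obtain

$$\vartheta_3=\vartheta_v+\Phi(\lambda)+O(1/N),\qquad\Phi=\sum_{j=4}^v\left(k_j+\frac{\mathrm{Im}\,\beta_j}{N}\right). \tag{S14}$$

Since $k_j'=-(4b_j^2-\lambda^2)^{-1/2}$ and $k_j''=-\lambda(4b_j^2-\lambda^2)^{-3/2}$,

$$-\Phi'\asymp N\ \text{ on }[-\tfrac54,\tfrac54],\qquad-\Phi''\asymp N\ \text{ on }[\tfrac14,\tfrac34]. \tag{S15}$$

Now take $x_{v+1}=0$ and $x_v=1$, so that $\vartheta_v=0$. Then $\lambda$ is an eigenvalue of the wire exactly when $x_3=0$, that is, when $\vartheta_3+k_3\in\pi\mathbb Z$. This phase is continuous in $\lambda$, and by Eqs. (S14) and (S15) it changes by more than $\pi$ over $[1-C/N,1]$. Hence $E=1-O(1/N)$.

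For the normalized eigenvector $\chi$, the comparability of all $|w_j|$ gives $\chi_4^2\asymp\chi_v^2\asymp1/N$. Consequently $b_2\asymp b_{N-2}\asymp g$.

## III. Bound on the delay time

Let $d(\lambda)=\big||\lambda|-E\big|$ and $m(\lambda)=g/(g^2+d)$. We show that, for all real $\lambda$,

$$|\psi_1|,\ |\psi_N|\le Cm,\qquad\theta'\le C(N+m^2). \tag{S16}$$

Since $m\le1/g$, this implies

$$T\le CN/\varepsilon. \tag{S17}$$

We use repeatedly that each end dimer has eigenvalues $\pm E$. If $(\lambda-\Omega)x$ vanishes on the left or the right dimer, then respectively

$$\|(x_1,x_2)\|\le\frac{b_2|x_3|}{d},\qquad\|(x_{N-1},x_N)\|\le\frac{b_{N-2}|x_{N-2}|}{d}. \tag{S18}$$

For $|\lambda|>3$, the bound $\|\Omega\|\le2$ gives $\|\psi\|\le1/(|\lambda|-2)$, and Eq. (S16) follows from Eq. (S18). We therefore assume $|\lambda|\le3$.

*Right of the noisy site.* Let $x$ be real, with $(\lambda-\Omega)x=0$ on sites $4,\dots,N$. We claim that

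$$\frac1N\sum_{j=4}^vx_j^2+x_{N-2}^2+g^2(x_{N-1}^2+x_N^2)\le C(x_3^2+x_4^2). \tag{S19}$$

Set $q_j=b_j^2(x_j^2+x_{j+1}^2)-\lambda b_jx_jx_{j+1}$. The recurrence implies $q_{j-1}-q_j=(b_{j-1}^2-b_j^2)x_j^2$, an identity known from orthogonal polynomials [21]. For the profile (5), it sums to

$$q_3=q_v+\frac1{2N}\sum_{j=4}^vx_j^2. \tag{S20}$$

With $y=b_{N-2}x_{N-1}$, the equation at site $N-2$ gives

$$q_v=b_v^2x_{N-2}^2-\lambda x_{N-2}\,y+y^2.$$

For $|\lambda|\le5/4$ this form is uniformly positive definite, because $b_v^2\ge1/2$. For $|\lambda|>5/4$, Eq. (S18) gives $|y|\le Cg^2|x_{N-2}|$, so the cross term is $O(x_{N-2}^2/N)$. In both cases $q_v\ge c(x_{N-2}^2+y^2)$. Equation (S19) now follows from Eq. (S20) and $Ex_N=\lambda x_{N-1}-b_{N-2}x_{N-2}$.

*At the noisy site.* By continuity we may exclude finitely many values of $\lambda$. Then $\psi$ is proportional to $(\lambda-\Omega)^{-1}|3\rangle$, so it equals a phase times a real vector $x$. Its equation at site 3 gives

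$$\left|(\lambda+i\kappa/2)x_3-b_2x_2-b_3x_4\right|=1. \tag{S21}$$

Thus $|x_3|\le C$ and $|b_2x_2+b_3x_4|\le C$. We need to bound the last two terms separately. For $d\ge cg^2$ this follows from Eq. (S18), which gives $|b_2x_2|\le C$.

Closer to $\pm E$, the two terms cannot cancel. On the left,

$$\frac{b_2x_2}{x_3}=\frac{b_2^2\lambda}{\lambda^2-E^2}$$

has the sign of $\lambda\mp E$. On the right, put $f(\lambda)=x_3/(b_3x_4)$. Then $1/f=b_3^2\langle4|(\lambda-\Omega_R)^{-1}|4\rangle$, where $\Omega_R$ is the restriction of $\Omega$ to sites $4,\dots,N$. Differentiating and using Eq. (S19), we find

$$0<f'=\frac{\sum_{j\ge4}x_j^2}{b_3^2x_4^2}\le\frac C{g^2}(1+f^2).$$

The dark modes show that $f(\pm E)=0$. Integrating the bound on $(\arctan f)'$ shows that $f$ has no pole for $d\le cg^2$, if $c$ is small. Hence $f$ also has the sign of $\lambda\mp E$ there, and $b_2x_2$ and $b_3x_4$ have the same sign.

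For all $|\lambda|\le3$ we thus have $|x_4|\le C$ and $|x_2|\le C/g$. The relation $Ex_1=\lambda x_2-b_2x_3$ gives $|x_1|\le C/g$. By Eq. (S19), sites $3,\dots,N-2$ contribute at most $CN$ to $\|x\|^2$, while $|x_{N-2}|\le C$ and $|x_{N-1}|,|x_N|\le C/g$. With Eq. (S18), all four dimer amplitudes are at most $C\min(1/g,g/d)\le Cm$. This proves Eq. (S16).

## IV. Absence of long-lived echoes

We show that

$$|1-\hat p(\omega)|\ge c\min\{1,N|\omega|\}\qquad\text{for all real }\omega. \tag{S22}$$

Since $p$ is real, it suffices to take $\omega>0$.

*Low frequencies.* By Eq. (S16),

$$0\le\Delta(\lambda)\le C_1N\omega+C_1\int_\lambda^{\lambda+\omega}m^2$$

for some constant $C_1$, and $\int m^2d\lambda\le4$. For $\omega\le\omega_1=\pi/(2C_1N)$, this implies $\int(\Delta-\pi/2)_+\,d\lambda\le C\omega$. Equation (S6) gives $\int\Delta\,d\lambda=2\pi n\omega$.

For all $\Delta\ge0$ one has $\sin\Delta\ge(2/\pi)\Delta-2(\Delta-\pi/2)_+$. The imaginary part of Eq. (S10) therefore yields

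$$2\pi\kappa\,|1-\hat p(\omega)|\ge(4n-C)\omega\ge N\omega.$$

For $\omega\ge\omega_1$ we use the real part instead:

$$\mathrm{Re}[1-\hat p(\omega)]=\frac{D(\omega)^2}{4\pi\kappa},\qquad D(\omega)=\|S(\cdot+\omega)-S\|_{L^2}. \tag{S23}$$

It remains to show that $D(\omega)\ge c$.

*Intermediate frequencies.* For $\lambda\in[1/4,3/4]$ the dimers are off resonance. Equation (S18) gives $b_2x_2=O(1/N)x_3$ and $b_{N-2}x_{N-1}=O(1/N)x_{N-2}$. The equation at site $N-2$ then implies $w_v=[e^{ik_v}+O(1/N)]x_{N-2}$. By Eq. (S14),

$$\vartheta_3=\Theta(\lambda)+O(1/N)\pmod\pi,\qquad\Theta=\Phi+k_v.$$

The coefficient $S$ equals $\zeta^*/\zeta$, where $\zeta$ is the expression inside the modulus in Eq. (S21). Inserting Eq. (S12), we get $S(\lambda)=F(\lambda,\Theta(\lambda))+O(1/N)$, where

$$F=\frac{\zeta_0^*}{\zeta_0},\qquad\zeta_0(\lambda,\vartheta)=b_3\sin(\vartheta+2k_3)+\frac{i\kappa}2\sin(\vartheta+k_3).$$

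Here $|\zeta_0|\asymp1$, so $F$ has bounded derivatives. Direct calculation gives

$$|F(\lambda,\vartheta)-F(\lambda,\vartheta')|=\frac{\kappa b_3\sin k_3\,|\sin(\vartheta-\vartheta')|}{|\zeta_0(\lambda,\vartheta)\,\zeta_0(\lambda,\vartheta')|}.$$

For $\lambda\in[1/4,1/2]$ and $\omega\le1/4$, it follows that

$$|S(\lambda+\omega)-S(\lambda)|\ge c|\sin\eta(\lambda)|-C(\omega+1/N),\qquad\eta(\lambda)=\Theta(\lambda+\omega)-\Theta(\lambda). \tag{S24}$$

By Eq. (S15), $\eta$ is monotone with $|\eta'|\asymp N\omega$. Its range is an interval of length $l\asymp N\omega$, and $l\ge c$ for $\omega\ge\omega_1$. The mean of $\sin^2$ over such an interval is at least $(1-|\sin l|/l)/2$. A change of variables thus gives $\int_{1/4}^{1/2}\sin^2\eta\,d\lambda\ge c$. By Eq. (S24), $D(\omega)\ge c$ for $\omega_1\le\omega\le\omega_2$, where $\omega_2$ is a small constant.

*High frequencies.* We have $\|1-S\|_{L^2}^2=2\pi\kappa$, and $|1-S|\le\kappa/(|\lambda|-2)$ for $|\lambda|>2$. In Eq. (S9), at least one of $|\lambda|$ and $|\lambda+\omega|$ is at least $\omega/2$. The Cauchy-Schwarz inequality therefore gives $|\hat p(\omega)|\le1/2$, and hence $D(\omega)\ge\sqrt{2\pi\kappa}$, for all $\omega$ above a constant $\omega_3$.

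Finally, the triangle inequality gives $D(l\omega)\le lD(\omega)$ for positive integers $l$. Choosing $l=\lceil\omega_3/\omega_2\rceil$ covers all $\omega\ge\omega_2$. This proves Eq. (S22).

## V. Decay rate of the tapered chain

The mixed blocks of $Z$ obey the bound (12) by Eqs. (S3), (S7) and (S17). It remains to treat traceless matrices $X$ on the bright space, which form an invariant subspace of $\mathcal L$. Define

$$\mathcal RX=-(\mathcal L_0+i\omega)^{-1}X=\int_0^\infty e^{i\omega\tau}e^{-iK\tau}Xe^{iK^\dagger\tau}d\tau.$$

Equation (S7) gives $\|\mathcal RX\|_2\le5T\|X\|_2$. Equation (S8) and the Cauchy-Schwarz inequality give $\|\kappa\mathcal RY\|\le1$, and hence $\|\kappa\mathcal RY\|_2\le\sqrt n$.

Let $\hat\nu_0=\kappa(\mathcal RX)_{uu}$. The interchanged form of Eq. (S8) gives, in the same way, $|\hat\nu_0|\le\sqrt n\|X\|_2$. Taking the trace of $(\mathcal L_0+i\omega)\mathcal RX=-X$ gives $\hat\nu_0=i\omega\,\mathrm{Tr}\,\mathcal RX$. Together,

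$$|\hat\nu_0|\le\sqrt n\,\min\{1,5T|\omega|\}\,\|X\|_2. \tag{S25}$$

For $\omega\ne0$, Eq. (S2) shows that a solution of $-(\mathcal L+i\omega)W=X$ satisfies

$$W=\mathcal RX+\hat\nu\,\mathcal RY,\qquad\hat\nu=\kappa W_{uu}=\frac{\hat\nu_0}{1-\hat p(\omega)}. \tag{S26}$$

Combining Eqs. (S17), (S22) and (S25), we find

$$|\hat\nu|\le\frac{C\sqrt N}{\varepsilon}\|X\|_2,\qquad\|W\|_2\le\frac{CN}\varepsilon\|X\|_2. \tag{S27}$$

Thus $\|(\mathcal L+i\omega)W\|_2\ge(c\varepsilon/N)\|W\|_2$ for every traceless bright $W$. By continuity this also holds at $\omega=0$. Equation (S4) allows us to apply Eq. (S1) to $B=-\mathcal L$, which gives

$$\|e^{\mathcal L\tau}X\|_2\le e^{\pi/2-c\varepsilon\tau/N}\|X\|_2. \tag{S28}$$

The blocks are orthogonal in the Hilbert-Schmidt product, so Eq. (12) follows.

## VI. End magnetizations and single noise realizations

For a general initial state, the norm on the right of Eq. (12) can be of order $\sqrt N$. We now remove this factor for $j=1,N$.

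Since $0\le Z(0)\le1$, the mixed blocks contribute at most $Ce^{-c\varepsilon\tau/N}$ to $Z_{jj}$. Put $X(\tau)=PZ(\tau)P-\mu P$, so that $\|X(0)\|\le1$ and $\|X(0)\|_2\le\sqrt N$. With $\nu(\tau)=\kappa X_{uu}(\tau)$ and $a(\tau)=\langle j|e^{-iK\tau}|u\rangle$, Duhamel's formula reads

$$X_{jj}(\tau)=\big(e^{\mathcal L_0\tau}X(0)\big)_{jj}+\int_0^\tau|a(\tau-\tau')|^2\,\nu(\tau')\,d\tau'. \tag{S29}$$

The first term is at most $Ce^{-c\varepsilon\tau/N}$ in modulus, by Eq. (S7). We bound the two factors in the integral separately.

*Reinjected flux.* For a traceless bright $X$, let $W(\tau)=e^{\mathcal L_0\tau}X$ and $\nu_0=\kappa W_{uu}$. Then

$$\frac{d}{d\tau}\|W\|_2^2=-\kappa\left(\|YW\|_2^2+\|WY\|_2^2\right)\le-\frac2\kappa|\nu_0|^2,$$

so $\int_0^\infty|\nu_0|^2\le\kappa\|X\|_2^2/2$. The transforms of $\nu_0$ and $\nu$ are related by Eq. (S26). We use $|\hat\nu|\le C|\hat\nu_0|$ for $|\omega|\ge1/N$, and Eq. (S27) for $|\omega|<1/N$. Plancherel's theorem then gives $\int_0^\infty|\nu|^2\le C\varepsilon^{-2}\|X\|_2^2$. Taking $X(\tau)$ as the initial matrix and using Eq. (S28), we obtain

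$$\int_\tau^\infty|\nu|^2\le\frac{CN}{\varepsilon^2}\,e^{-c\varepsilon\tau/N}. \tag{S30}$$

*Propagation to the ends.* We have $\hat a=i\psi_j$. The Hausdorff-Young inequality and Eq. (S16) give

$$\int_0^\infty|a|^6\le C\left(\int m^{6/5}d\lambda\right)^5\le Cg^4.$$

Equation (S8) gives $\kappa\int_\tau^\infty|a|^2\le\|e^{-iK\tau}\|^2$. By the Cauchy-Schwarz inequality,

$$\int_\tau^\infty|a|^4\le Cg^2e^{-c\varepsilon\tau/N}. \tag{S31}$$

We split the integral in Eq. (S29) at $\tau'=\tau/2$ and apply the Cauchy-Schwarz inequality to each half. By Eqs. (S30) and (S31), each half is at most $C(g\sqrt N/\varepsilon)e^{-c\varepsilon\tau/N}$. Since $g\sqrt N=\sqrt\varepsilon$,

$$|X_{jj}(\tau)|\le C\varepsilon^{-1/2}e^{-c\varepsilon\tau/N}. \tag{S32}$$

This proves Eq. (13) and completes the proof of the theorem.

*Single realizations.* For a given realization, $\dot Z_\xi=-i[\Omega+2\xi Y,Z_\xi]$ in reduced units. Hence $0\le Z_\xi\le1$, and $QZ_\xi Q$ does not depend on the noise. Let $\rho_j=(PZ_\xi P)_{jj}\in[0,1]$. Positivity gives $|(QZ_\xi P)_{jj}|\le\sqrt{\rho_j}$, so

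$$\left|(Z_\xi)_{jj}-(QZ_\xi Q)_{jj}\right|\le3\sqrt{\rho_j}.$$

The variance of $\langle\sigma^z_j\rangle_\xi$ is thus at most $36\langle\rho_j\rangle\le36(\mu+|X_{jj}|)$. Equation (15) follows from Eq. (S32) and $\mu\le N_{\rm e}/(N-2)$.

## VII. Limits for arbitrary and for uniform chains

Consider any chain (1) with exactly two dark modes, $\varphi_a$ and $\varphi_b$. All constants in this section are absolute.

*Amplitude.* For $Z(0)=|1\rangle\langle1|$, Eq. (3) gives

$$A=4|\varphi_a(1)\varphi_b(1)\varphi_a(N)\varphi_b(N)|.$$

Let $p_a$ and $p_b$ be the weights of the two modes to the left of $u$. Their left parts are eigenvectors of the left segment with different eigenvalues, so they are orthogonal. Bessel's inequality gives $\varphi_a(1)^2/p_a+\varphi_b(1)^2/p_b\le1$, and hence $|\varphi_a(1)\varphi_b(1)|\le\sqrt{p_ap_b}/2$. The same argument on the right yields

$$A\le\sqrt{p_a(1-p_a)\,p_b(1-p_b)}\le1/4,$$

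which is Eq. (4).

*Rate for arbitrary couplings.* If $Kf=z_kf$, then $|f\rangle\langle\varphi_a|$ and $|f\rangle\langle\varphi_b|$ are modes of $\mathcal L$ with decay rate $y_k$. Their frequencies differ, so at least one oscillates. Thus $r\le\min_ky_k$.

The trace of $K$ gives $\sum_ky_k=\kappa/2$. This proves the first bound in Eq. (11) for $\kappa\le4\sqrt2$.

For larger $\kappa$, we use that the $z_k$ are the roots of $z+i\kappa/2=\Sigma(z)$. Here $\Sigma$ is the self-energy of the two segments adjacent to $u$, and

$$|\Sigma(z)|\le\frac{b_{u-1}^2+b_u^2}{|\mathrm{Im}\,z|}\le\frac2{|\mathrm{Im}\,z|}.$$

On the disk $|z+i\kappa/2|\le\sqrt2$ we have $|\Sigma|<\sqrt2$, so Rouché's theorem places a root inside. The other $N-3$ rates then sum to less than $\sqrt2$. Hence $r\le\sqrt2/(N-3)\le2\sqrt2/(N-2)$.

*Rate for uniform couplings.* By the previous bound it suffices to treat large $N$. Let $M=N+1$ and $\ell=M-u$. By reflection symmetry and $\gcd(u,M)=3$, we may assume $3\le u\le\ell-3$. With $z=2\cos k$, the characteristic equation of $\Omega-i\kappa Y/2$ is $f_1+f_2=0$, where

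$$f_1=\sin k\,\sin Mk,\qquad f_2=\frac{i\kappa}2\sin uk\,\sin\ell k. \tag{S33}$$

For strong noise, consider the disk $|k-\pi/\ell|\le\ell^{-2}$. There $|\sin k|$ and $|\sin\ell k|$ are at most $C/\ell$, while $|\sin uk|\ge c/\ell$. The addition formula gives $|\sin Mk|\le C|\sin uk|$. On the boundary, $|\sin\ell k|\ge c/\ell$. Hence $|f_1|<|f_2|$ on the boundary once $\kappa$ exceeds a constant $\kappa_0$. Since $f_2$ vanishes at the center, the disk contains a root. This root has $|\mathrm{Im}\,z|\le C\ell^{-3}$, and $\ell\ge M/2$.

For $\kappa\le\kappa_0$, choose an integer $l$ with $ul\equiv3\pmod M$. It is determined modulo $M/3$ and is not a multiple of $M/3$, so we can take $M/3<l<2M/3$. On the circle $|k-\pi l/M|=C_0M^{-3}$, with $M\ge C_0$, we have

$$|f_1|\ge cC_0M^{-2},\qquad|f_2|\le C\kappa_0M^{-2}.$$

For a large constant $C_0$ the first term dominates. Since $f_1$ vanishes at the center, there is a root with $|\mathrm{Im}\,z|\le CM^{-3}$.

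For large $N$, neither disk contains the dark wave numbers $\pi/3$ and $2\pi/3$. The roots found are therefore bright eigenvalues, which proves the second bound in Eq. (11).
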